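\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pz}{\mathcal{P}_0}
\newcommand{\Ph}{\mathcal{P}_{1/2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}

\title{A local infrared-finite gauge for 3d Chern-Simons theories
in $\N=2$ superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Off-shell supergraphs of Chern-Simons-matter theories have infrared
divergences caused by the dimensionless lowest component of the vector
superfield. In ABJM theory they have been removed at two loops and large $N$
by tuning a non-local gauge-fixing term. We show that at finite $N$ no such
tuning works to all orders. We then solve the problem with a local, complex
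gauge condition of Gervais-Neveu type which has no adjustable parameter. We
prove that in this gauge every supergraph is infrared finite, at any loop
order, in ABJM theory at any $N$ and in all $\N=3$ Chern-Simons-matter
theories. The proof extends to massless $\N=2$ and $\N=4$ Yang-Mills theories
in four-dimensional $\N=1$ superspace.
\end{abstract}

\section{Introduction}

Euclidean Green's functions of a massless theory with dimensionless couplings
are infrared finite at generic momenta, provided that all fields have positive
dimension \cite{Poggio,LZ}. Gauge theories written in a superspace with four
supercharges do not meet this condition. The lowest component $C$ of the
vector superfield $V$ is dimensionless, and setting it to zero by going to the
Wess-Zumino gauge destroys manifest supersymmetry. In a supersymmetric gauge
its propagator scales as $1/|p|^{d}$ and gives logarithmic IR divergences
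inside loops.

In four dimensions the Feynman gauge removes the $\langle CC\rangle$
propagator at tree level \cite{GRS}, but loop corrections bring it back.
Abbott, Grisaru and Zanon \cite{AGZ} cancelled these corrections with a
non-local gauge-fixing term, adjusted at each order. Piguet and Sibold
\cite{PS} instead regulated the divergences with a mass parameter of gauge
type, which breaks supersymmetry. The problem was later examined in $\N=4$
Yang-Mills theory \cite{Kovacs} and in massive supersymmetric QED \cite{Dine}.

For three-dimensional Chern-Simons-matter theories in $\N=2$ superspace the
problem was analysed by Leoni and Mauri \cite{LM}. They showed that ABJM
theory \cite{ABJM} is IR divergent at two loops in every hermitian
$\alpha$-gauge. They then adapted the method of \cite{AGZ} to define a
non-local $\eta$-gauge, and verified at leading order in $N$ that it makes the
two-loop matter self-energy and superpotential vertex finite. They also
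proposed that further tuning of $\eta$ is enough at all orders, on the grounds
that only corrected vector propagators produce IR divergences. To our
knowledge this is the best result available for these theories.

The aim of this paper is to solve the problem to all orders. We first show
that control of the propagator is not sufficient. Any number of soft $C$ lines
can produce a logarithm, and a quadratic gauge-fixing term cannot remove the
one with four lines. We compute its coefficient in ABJM theory at finite $N$
and in an abelian model, and find that it is not zero.

To remove all these logarithms at once we use the auxiliary adjoint chiral
superfield $\Phi$ of the $\N=3$ formulation \cite{GY}, and impose
\begin{equation}\label{gauge}
\bar D^2V=\Phi,\qquad D^2V=-\bar\Phi .
\end{equation}
We call this the $\Phi$-gauge. It is the linear part of the supersymmetric
Gervais-Neveu gauge $\bar D^2e^{-V}+\Phi=D^2e^{V}+\bar\Phi=0$, which Siegel
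\cite{Siegel}, following \cite{GN}, introduced to write a massive
four-dimensional $U(n)$ theory as a matrix model. The idea of tying $\Phi$ to
$V$ by a complex condition is his, but the off-shell IR problem is not studied
in \cite{Siegel}. The linear condition makes sense for any gauge group, and
our main result concerns its infrared behaviour:

\begin{quote}\itshape
In any $\N=3$ Chern-Simons-matter theory, with arbitrary compact gauge group,
non-zero levels and massless hypermultiplets, every Euclidean supergraph of
the $\Phi$-gauge is free of infrared divergences. This holds at
non-exceptional momenta and also in the sense of tempered distributions.
\end{quote}

The Feynman rules are local and manifestly $\N=2$ supersymmetric, and nothing
has to be tuned. The price is that the two conditions (\ref{gauge}) are not
hermitian conjugates. This does not affect gauge invariant quantities.

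As a byproduct we find that the exact vector propagator has the Feynman form
which \cite{LM} sought to impose loop by loop. In the last part of the paper
we obtain a two-loop result for arbitrary quartic superpotentials, and the
all-order result for four-dimensional $\N=2$ gauge theories.

\section{$\N=3$ action and gauge-fixing}\label{sec:action}

We use the conventions of \cite{LM,Superspace}, collected in Appendix A. The
Euclidean weight is $e^{S}$ and integrals are regularized by dimensional
reduction to $d=3-2\epsilon$.

Let $(\ ,\ )$ be a non-degenerate invariant symmetric form on the Lie algebra
of the gauge group, normalized so that it contains the levels. The
hypermultiplets are described by a chiral superfield $Q$ in a quaternionic
representation $R$, with invariant antisymmetric form $\omega$. We regard the
conjugate field as an antichiral superfield in $R$, defined by
$\omega(\bar Q,y)=Q^\dagger y$. The $\N=3$ action \cite{GY} is
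$S=S_{CS}+S_{mat}+S_{\Phi}$, with
\begin{align}
S_{CS}&=\int d^3x\,d^4\theta\int_0^1dt\,
 \left(V,\bar D^\alpha(e^{-tV}D_\alpha e^{tV})\right),\label{SCS}\\
S_{mat}&=\int d^3x\left[\int d^4\theta\,\omega(\bar Q,e^VQ)
 +\frac12\int d^2\theta\,\omega(Q,\Phi Q)
 -\frac12\int d^2\bar\theta\,\omega(\bar Q,\bar\Phi\bar Q)\right],\label{Smat}\\
S_{\Phi}&=\frac12\int d^3x\left[\int d^2\theta\,(\Phi,\Phi)
 +\int d^2\bar\theta\,(\bar\Phi,\bar\Phi)\right].\label{SPhi}
\end{align}
With our definition of $\bar Q$ the last two terms of (\ref{Smat}) are
hermitian conjugates.

ABJM theory is the case of gauge group $U(N)\times U(N)$, with the form
$\frac{k}{4\pi}(\tr V^2-\tr\hat V^2)$ and bifundamental fields
$Q=(\B^A,\A_A)$, $A=1,2$. In this case
$\frac12\omega(Q,\Phi Q)=\tr(\A_A\Phi\B^A-\B^A\hat\Phi\A_A)$. Eliminating
$\Phi$ and $\hat\Phi$ gives
\begin{equation}
W=\frac{2\pi}{k}\,\tr\left(\A_A\B^A\A_B\B^B-\B^A\A_A\B^B\A_B\right),
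\end{equation}
which is the superpotential of \cite{LM,BKKS} up to a phase that can be
absorbed in the chiral fields. We shall not eliminate $\Phi$ in this way.

Writing $\ell=\frac12[V,\,\cdot\,]$, the gauge transformations with chiral
parameter $c$ and antichiral parameter $\bar c$ are
\begin{gather}
\delta Q=cQ,\qquad\delta\bar Q=\bar c\,\bar Q,\qquad
\delta\Phi=[c,\Phi],\qquad\delta\bar\Phi=[\bar c,\bar\Phi],\nonumber\\
\delta e^V=\bar c\,e^V-e^Vc,\qquad
\delta V=\ell\coth\ell\,(\bar c-c)-\ell\,(\bar c+c).
\end{gather}
We choose the gauge-fixing functions
\begin{equation}\label{FF}
F=\xi\Phi-\bar D^2V,\qquad \bar F=D^2V-\bar\xi\bar\Phi,
\end{equation}
and insert $\delta(F)\delta(\bar F)$, together with the Faddeev-Popov
determinant, in the functional integral. No gauge averaging is performed. For
$\bar\xi=\xi^*$ this is an ordinary hermitian gauge, which reduces to the
Landau gauge at $\xi=0$. At a fixed perturbative order a regularized Green's
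function is a polynomial in $\xi$ and $\bar\xi$. For gauge invariant operators
this polynomial is constant on the set $\bar\xi=\xi^*$, and is therefore
constant for all complex $\xi,\bar\xi$. We may thus take $\xi=1$,
$\bar\xi=-1$, which is the $\Phi$-gauge (\ref{gauge}).

We use the delta functions to integrate over $\Phi$ and $\bar\Phi$. Then
\begin{equation}\label{SV}
S_{CS}+S_\Phi\ \longrightarrow\
S_V=S_{CS}+\frac12\int d^3x\,d^4\theta\,\left(V,(D^2+\bar D^2)V\right).
\end{equation}
The quadratic part of $S_V$ is $\frac12\int(V,KV)$, where
\begin{equation}
K=\bar D^\alpha D_\alpha+D^2+\bar D^2,\qquad K^2=\Box .
\end{equation}
The vector propagator and self-interactions are thus those of the
$\alpha$-gauge of \cite{LM} at $\alpha=\bar\alpha=1$.

The couplings to $\Phi$ and $\bar\Phi$ in (\ref{Smat}) become the full
superspace vertices $\frac12\omega(Q,VQ)+\frac12\omega(\bar Q,V\bar Q)$. It is
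convenient to introduce the following combinations of matter fields, ghosts
$c$ and antighosts $b$:
\begin{equation}\label{pm}
Q_\pm=Q\mp\bar Q,\qquad c_\pm=\bar c\pm c,\qquad b_\pm=\bar b\mp b .
\end{equation}
The bilinear form $\omega(\,\cdot\,,V^n\,\cdot\,)$ is antisymmetric for even
$n$ and symmetric for odd $n$. The matter action is therefore
\begin{align}\label{SQ}
S_Q=\int d^3x\,d^4\theta\,\Big[&\tfrac12\,\omega(Q_-,\cosh V\,Q_+)
+\tfrac14\,\omega\big(Q_-,(\sinh V+V)Q_-\big)\nonumber\\
&-\tfrac14\,\omega\big(Q_+,(\sinh V-V)Q_+\big)\Big].
\end{align}
Notice that the vertex $\omega(Q_+,VQ_+)$ has cancelled. This is the reason
for our choice of $\xi$ and $\bar\xi$.

The ghost action is
$\int d^3x\,d^2\theta\,(b,\delta F)+\int d^3x\,d^2\bar\theta\,(\bar b,\delta\bar F)$.
After using (\ref{gauge}) it reads
\begin{align}\label{Sgh}
S_{gh}&=\int d^3x\,d^4\theta\left[(\bar b-b,\delta V)-2(b,\ell c)
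+2(\bar b,\ell\bar c)\right]\nonumber\\
&=\int d^3x\,d^4\theta\left[(b_+,\ell\coth\ell\;c_-)+(b_-,\ell\,c_-)\right].
\end{align}

The complete gauge-fixed action is $S_V+S_Q+S_{gh}$. By a supergraph of the
$\Phi$-gauge we mean one whose vertices are the monomials of this action in
$V$, $Q_\pm$, $b_\pm$, $c_\pm$. It is a finite sum of ordinary supergraphs of
the same topology, which differ in the chiralities of their lines. The rules
are listed in Appendix B.

\section{Infrared behaviour of amplitudes at low orders}\label{sec:low}

Before giving the general proof we compare the $\Phi$-gauge with the
$\alpha$- and $\eta$-gauges in two examples. Section \ref{sec:general} does
not depend on them.

\subsection{One-loop vector propagator}

For a representation $r$ and a superspace operator $\mathcal O$ we define
\begin{equation}
I_r[\mathcal O]=G^\epsilon_{(1,1)}\int\frac{d^3p\,d^4\theta}{(2\pi)^3}\,
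(p^2)^{1/2-\epsilon}\ \tr_r\big(V(-p)\,\mathcal O\,V(p)\big),
\end{equation}
where $G^\epsilon_{(1,1)}=\frac18+O(\epsilon)$ is the bubble coefficient of
Appendix C. The vector loop at $\alpha=\bar\alpha=1$, and the matter loop with
the vertices of $\omega(\bar Q,e^VQ)$, are known \cite{LM}. In our
normalization they contribute to the effective action
\begin{equation}
\Delta_{gauge}=\tfrac18I_{adj}[\Pz+\Ph],\qquad
\Delta_{matter}=\tfrac14I_R[\Ph].
\end{equation}
The new cubic vertices give one more matter diagram, the chiral bubble with
external legs $\Phi$ and $\bar\Phi$:
\begin{equation}
\Delta'_{matter}=\tfrac12G^\epsilon_{(1,1)}\int\frac{d^3p\,d^4\theta}{(2\pi)^3}\,
\frac{\tr_R\big(\bar\Phi(-p)\Phi(p)\big)}{(p^2)^{1/2+\epsilon}}
=\tfrac14I_R[\Pz].
\end{equation}
Here we used that $\bar\Phi\Phi=-D^2V\bar D^2V$ equals $\frac12p^2\,V\Pz V$
under the integral. The self-energy of $\Phi$ thus supplies exactly the
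longitudinal term which in the $\eta$-gauge is added by hand.

To first order in $V$, (\ref{Sgh}) is minus the action of an anticommuting
hypermultiplet with $R=adj\oplus adj$, coupled to $V/2$. Since the seagull
diagram is scaleless, we get $\Delta_{ghost}=-\frac18I_{adj}[\Pz+\Ph]$, which
cancels the vector loop. Using $\Pz+\Ph=1$, the total correction is
\begin{equation}
\Delta^{(1)}_V=\tfrac14I_R[1].
\end{equation}
For ABJM theory at finite $N$ the propagators through one loop are then
\begin{align}
\langle V^a_{\ b}\,V^c_{\ d}\rangle&=\delta^a_d\delta^c_b
\left(\frac{4\pi}{k}\frac{K}{p^2}
-\frac{32\pi^2N}{k^2}\frac{G^\epsilon_{(1,1)}}{(p^2)^{1/2+\epsilon}}\right)
\delta^4(\theta-\theta'),\\
\langle V^a_{\ b}\,\hat V^{\hat c}_{\ \hat d}\rangle&=
-\delta^a_b\delta^{\hat c}_{\hat d}\,
\frac{32\pi^2}{k^2}\frac{G^\epsilon_{(1,1)}}{(p^2)^{1/2+\epsilon}}\,
\delta^4(\theta-\theta'),
\end{align}
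and $\langle\hat V\hat V\rangle$ follows from the first line by $k\to-k$. All
of them vanish at $\theta=\theta'=0$, so that no $\langle CC\rangle$ propagator
is generated in any color structure.

\subsection{Four-point function of the lowest component}

\subsubsection{$\alpha$- and $\eta$-gauges}

In the gauges of \cite{LM} the tree-level propagator of a $U(N)_k$ factor is,
up to color indices,
\begin{equation}
\frac{4\pi}{k}\left(\frac{\bar D^\alpha D_\alpha+\alpha D^2+\bar\alpha\bar D^2}{p^2}
+\frac{\eta}{|p|}\Pz\right)\delta^4(\theta-\theta'),
\end{equation}
with either $\eta=0$ or $\alpha=\bar\alpha=0$. We allow $\alpha$ and
$\bar\alpha$ to be independent complex numbers. We also allow $\eta$ to be any
series starting at order $1/k$, including terms which mix $V$ and $\hat V$.

Consider first the $\N=3$ theory $U(1)_k$ with $N_f$ hypermultiplets of unit
charge. The connected function $\langle CCCC\rangle$ starts at order $k^{-4}$,
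where it is given by a single matter loop. Its only IR singular region is the
one in which the whole loop moves far away from the four insertions, which can
then be placed at the origin. A source $jC(0)$ induces through the vector
propagator a real mass $\sigma=-j/(k|x|)$ for the matter fields. In Appendix C
we compute the $j^4$ term of the matter determinant in this background. With a
long distance cutoff $L$ the result is
\begin{equation}\label{C4}
\langle CCCC\rangle_{conn}=\frac{4\pi^2N_f}{k^4}\log L+\text{finite}+O(k^{-5}).
\end{equation}
This coefficient is independent of $\alpha$, $\bar\alpha$ and $\eta$.

The same loop appears in ABJM theory. Take the external fields to be the
diagonal entries $C^1_{\ 1}$ and $\hat C^1_{\ 1}$. The vertices of $S_{CS}$
are nested commutators, and vanish when all legs but one lie in the Cartan
subalgebra. Hence tree graphs do not contribute, and neither do one-loop
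graphs with non-trivial trees attached. At order $k^{-4}$ the only loops which
couple to both fields are those of the $(1,\hat1)$ entries of $\B^A$ and
$\A_A$. These form two hypermultiplets of mass $-(j+\hat\jmath)/(k|x|)$, so
that for every finite $N$
\begin{equation}\label{C4ABJM}
\langle C^1_{\ 1}C^1_{\ 1}\hat C^1_{\ 1}\hat C^1_{\ 1}\rangle_{conn}
=\frac{8\pi^2}{k^4}\log L+\text{finite}+O(k^{-5}).
\end{equation}
The vector four-point function of ABJM theory is therefore IR divergent as a
distribution, for every choice of the gauge parameters.

In the abelian model it is easy to see that the divergence also reaches matter
amplitudes at non-exceptional momenta. Attaching $r$ lines $C$ of zero
momentum to a hard graph amounts to differentiating it $r$ times with respect
to a constant background $V=v$. This background is removed by rescaling the
matter fields. It multiplies by $e^{-nv}$ the function with $n$ chiral fields
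of charge one and their $n$ conjugates. The IR counterterms \cite{Rstar} of
this function hence sum to a factor
\begin{equation}
1+\frac{n^2}{2}z_2+\frac{n^4}{24}z_4+O(k^{-5}),
\end{equation}
where $z_r=O(k^{-r})$ collects the soft graphs with $r$ legs. Odd $r$ is
excluded by charge conjugation. Finiteness for both $n=1$ and $n=2$ requires
$z_2=z_4=0$. But when $z_2=0$, $z_4$ is the counterterm of (\ref{C4}), which
does not vanish. We conclude that, however $\eta$ is tuned, the matter
two-point or four-point function is IR divergent at four loops or earlier.

\subsubsection{$\Phi$-gauge}

In the $\Phi$-gauge the source $jC(0)$ induces the profile
$V=\frac jk\,K\,\delta^4(\theta)/|x|$. Through (\ref{gauge}) this gives the
matter fields a complex mass in addition to the real one. At $\theta=0$ we find
\begin{equation}
\Phi=-\bar\Phi=-\sigma=\frac{j}{k|x|},\qquad \sigma^2+\bar\Phi\Phi=0 .
\end{equation}
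The three masses form a null vector of the $SU(2)$ R-symmetry, and a null
vector is rescaled by a one-parameter subgroup of the complexified symmetry.
This suggests that correlators of $C$ are forbidden by a charge selection
rule. In the next Section we establish such a rule directly from the Feynman
rules.

\section{General analysis}\label{sec:general}

\subsection{Infrared power counting}\label{sec:pc}

We expand all superfields, including the ghosts, in components $\varphi_i$ of
canonical dimension $\Delta_i$. We assign to the ghosts the same dimension as
to $Q$. Then $\Delta=0$ for $C$ and $\Delta\ge\frac12$ for every other
component. Let $d_0$ be the physical space-time dimension, so that $d_0=3$ for
now. The propagator $\langle\varphi_i\varphi_j\rangle$ is a polynomial divided
by $p^2$, homogeneous of degree $\Delta_i+\Delta_j-d_0$. At each vertex the
number of derivatives plus the dimensions of the legs equals $d_0$. As usual,
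graphs with a zero-momentum one-point subgraph are scaleless and are dropped.

Let $\Gamma$ be a connected component graph. It may belong to a Green's
function or to a 1PI function, and may contain insertions of local operators.
We call external the vertices at which momentum enters. Let $H$ be a connected
subgraph which contains all external vertices but not all lines. Shrinking $H$
to a point, which we call the root, gives the reduced graph $\gamma=\Gamma/H$
of soft lines. Its infrared degree is
\begin{equation}
\rho(\gamma)=d_0\,L(\gamma)+\sum_{\text{lines}}(\text{degree of the propagator})
+\sum_{v\neq\text{root}}(\text{derivatives at }v),
\end{equation}
with $L(\gamma)$ the number of loops. We rely on the following standard
result \cite{LZ,BM,Rstar}, which is the case of the $R^*$ theorem in which no
IR counterterm arises.

\begin{quote}\itshape
If $\rho(\gamma)>0$ for every reduced graph, then $\Gamma$ has no infrared
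divergence at non-exceptional Euclidean momenta: after minimal subtraction of
its ultraviolet divergences it has a finite limit as $\epsilon\to0$. If the
condition holds when all external vertices are identified before $H$ is
chosen, the limit also exists as a tempered distribution.
\end{quote}

The argument below applies to both kinds of reduced graph. If $\gamma$ has $I$
lines and $n$ vertices besides the root, then $L(\gamma)=I-n$ and
\begin{equation}\label{rho}
\rho(\gamma)=d_0(I-n)+\sum_{\text{lines}}(\Delta_i+\Delta_j-d_0)
+\sum_{v\neq\text{root}}\Big(d_0-\sum_{\text{legs at }v}\Delta\Big)
=\sum_{\text{legs at the root}}\Delta .
\end{equation}
Thus \emph{an IR divergence requires a reduced graph in which every leg at the
root is a $C$}. Two such legs give the divergence studied in \cite{LM}, and
four give (\ref{C4}). We now show that in the $\Phi$-gauge no such reduced
graph exists.

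\subsection{A selection rule to all orders}\label{sec:weights}

We write $\theta=\theta_1-i\theta_2$ and expand in $\theta_2$ only. The
coefficients are $\N=1$ superfields depending on $(x,\theta_1)$. The vector
superfield contains three of them,
\begin{equation}
V=v_0+\theta_2^\alpha v_{1\alpha}+\theta_2^2\,v_2 ,
\end{equation}
and $C$ is the lowest component of $v_0$. Chiral and antichiral superfields
are determined by their values at $\theta_2=0$, which are unconstrained. We
denote these values by a vertical bar, and take $Q_\pm|$, $b_\pm|$, $c_\pm|$
as the independent fields. We assign the \emph{weights}
\begin{equation}\label{weights}
w(v_0)=-1,\quad w(v_1)=0,\quad w(v_2)=1,\qquad
w(Q_\pm|)=w(b_\pm|)=w(c_\pm|)=\pm\tfrac12 .
\end{equation}
All $\theta_1$-components of a field, and their space-time derivatives, have
the weight of that field. The weight of a monomial is the sum of the weights
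of its factors.

\subsubsection{Propagators}

The operator $K$ is the square of the $\N=1$ derivative $D^{(1)}=D+\bar D$,
which does not involve $\theta_2$. Hence $\int d^4\theta\,(V,KV)$ contains
only the terms $(v_0,Kv_2)$ and $(v_1^\alpha,Kv_{1\alpha})$. For the matter
and ghost fields, equation (\ref{free}) of Appendix A gives
\begin{align}
\int d^3x\,d^4\theta\ \omega(\bar Q,Q)
&=\tfrac12\int d^3x\,d^2\theta_1\ \omega(Q_-|,KQ_+|),\label{freeQ}\\
\int d^3x\,d^4\theta\ (b_+,c_-)
&=\tfrac12\int d^3x\,d^2\theta_1\left[(b_+|,Kc_-|)-(b_-|,Kc_+|)\right].\label{freegh}
\end{align}
In (\ref{freeQ}) the terms $\omega(Q_\pm|,KQ_\pm|)$ drop out, because $\omega$
is antisymmetric and $K$ is symmetric under integration by parts. In
(\ref{freegh}) we used that $(b_+,c_-)$ equals $-(\bar b,c)-(b,\bar c)$ under
the integral.

Every term of the quadratic action has weight zero, and so does its inverse.
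Therefore \emph{propagators only join fields of opposite weight}.

\subsubsection{Vertices}

Let $\F_s$ be the space of local $\N=2$ expressions whose coefficient of
$\theta_2^{\,r}$ is a sum of monomials of weight at most $s+r$, for $r=0,1,2$.
The derivative $D^{(2)}$ changes the power of $\theta_2$ by one, while
$D^{(1)}$ and $\partial_\mu$ leave it unchanged. It follows that
\begin{equation}\label{rules}
\F_s\,\F_t\subset\F_{s+t},\qquad \partial_\mu\F_s,\ D^{(1)}\F_s\subset\F_s,
\qquad D^{(2)}\F_s\subset\F_{s+1}.
\end{equation}
The integral over $\theta_2$ selects $r=2$. An integrand in $\F_{-2}$
therefore produces only component vertices of weight at most zero.

By definition $V\in\F_{-1}$. Moreover $Q_\pm,b_\pm,c_\pm\in\F_{\pm1/2}$.
Indeed, the $r=0$ coefficient of $Q_\pm$ has weight $\pm\frac12$. By the
chirality conditions (\ref{chir}) the coefficients with $r\ge1$ are linear in
derivatives of $Q_+|$ and $Q_-|$, so their weight is at most
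$\frac12\le r-\frac12$. The ghosts work in the same way.

Applying (\ref{rules}) to the interactions in (\ref{SQ}), (\ref{Sgh}) and
(\ref{CSexp}) we obtain
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\text{vertex}&\text{number of fields }V\quad&\text{space}\\ \hline
\omega(Q_-,V^nQ_-)&n=1,3,\dots&\F_{-1-n}\\
\omega(Q_-,V^nQ_+)&n=2,4,\dots&\F_{-n}\\
\omega(Q_+,V^nQ_+)&n=3,5,\dots&\F_{1-n}\\
(b_-,\ell\,c_-)&n=1&\F_{-2}\\
(b_+,\ell^{\,n}c_-)&n=2,4,\dots&\F_{-n}\\
(\bar D^\alpha V,\ell^{\,n-2}D_\alpha V)\quad&n=4,5,\dots&\F_{2-n}
\end{array}
\end{equation}
All these spaces are contained in $\F_{-2}$. In the third line this depends on
the absence of the term $n=1$, which cancelled in (\ref{SQ}).

The only interaction missing from (\ref{table}) is the cubic Chern-Simons
vertex, proportional to $f_{IJK}V^I\bar D^\alpha V^JD_\alpha V^K$ with
$f_{IJK}$ totally antisymmetric. We write $D,\bar D=\frac12(D^{(1)}\pm iD^{(2)})$.
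The terms with at most one $D^{(2)}$ lie in $\F_{-2}$. The remaining term is
proportional to
\begin{equation}
f_{IJK}\,V^I\,D^{(2)\alpha}V^J\,D^{(2)}_\alpha V^K=0,
\end{equation}
since $\psi^\alpha\chi_\alpha=\chi^\alpha\psi_\alpha$ for anticommuting
spinors. Therefore \emph{every component vertex has weight at most zero}.

\subsubsection{Infrared finiteness}

Let $\gamma$ be a reduced graph of a non-vanishing component graph. We add up
the weights of the two ends of all its lines. The sum is zero, because each
line joins opposite weights. Every vertex of $\gamma$ other than the root is a
vertex of the action, with all its legs in $\gamma$. Grouping the same sum by
vertices we find
\begin{equation}\label{selection}
\sum_{\text{legs at the root}}w=-\sum_{v\neq\text{root}}w(v)\ \ge\ 0 .
\end{equation}
The root has at least one leg, and $w(C)=-1$. Hence its legs cannot all be
$C$, and (\ref{rho}) gives
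\begin{equation}
\rho(\gamma)\ge\tfrac12\qquad\text{for every reduced graph }\gamma .
\end{equation}
By the criterion of Section \ref{sec:pc} each component graph is IR finite. A
supergraph is a finite sum of component graphs, so that \emph{every supergraph
of the $\Phi$-gauge is infrared finite}. This proves the statement made in the
Introduction.

The counting involves no Ward identity and no cancellation between different
topologies. It is also stable under renormalization. The total weight of the
amputated legs of a 1PI graph equals the sum of the weights of its vertices.
Any ultraviolet counterterm thus has weight at most zero as well.

\subsection{Exact vector propagator}

We can apply (\ref{selection}) to a whole graph, with the external fields as
the legs of the root. It shows that every Green's function of negative total
weight vanishes. In particular, to all orders,
\begin{equation}
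\langle v_0(z_1)\cdots v_0(z_n)\,v_1(z'_1)\cdots v_1(z'_m)\rangle=0
\qquad (n\ge1,\ m\ge0).
\end{equation}
All correlators of $C$, including (\ref{C4}) and (\ref{C4ABJM}), are zero in
the $\Phi$-gauge.

By supersymmetry the exact propagator has the form
\begin{equation}
\left(\mathcal O_0+\mathcal O_1^\alpha D^{(2)}_\alpha
+\mathcal O_2\,(D^{(2)})^2\right)\delta^4(\theta-\theta'),
\end{equation}
where the $\mathcal O_r$ are built from $D^{(1)}$ and $p$. Set $\theta_2'=0$.
The term of order zero in $\theta_2$ is $\langle v_0v_0\rangle=0$, which gives
$\mathcal O_2=0$. The term of first order is $\langle v_1v_0\rangle=0$, which
gives $\mathcal O_1^\alpha=0$. The only Lorentz scalars available for
$\mathcal O_0$ are $1$ and $K$, multiplied by functions of $p^2$. Hence
\begin{equation}
\langle V^IV^J\rangle=\left(\frac{a^{IJ}(p^2)}{|p|}
+b^{IJ}(p^2)\frac{K}{p^2}\right)\delta^4(\theta-\theta').
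\end{equation}
The projectors $\Pz$ and $\Ph$ appear with equal coefficients at every order.

\subsection{Other models}

\subsubsection{General quartic superpotentials}

Any classically marginal $\N=2$ Chern-Simons-matter theory with matter in a
quaternionic representation, for instance $r\oplus\bar r$, is obtained by
adding a gauge invariant quartic superpotential $\delta W(Q)$ and its
conjugate to (\ref{SCS})--(\ref{SPhi}). The gauge-fixing of Section
\ref{sec:action} is unchanged, but the new vertices can have positive weight.
By (\ref{selection}), a reduced graph with only $C$ legs at the root must
contain one of them. Its number of loops is
\begin{equation}
L(\gamma)=1+\tfrac12\sum_v(\deg v-2),
\end{equation}
where the sum includes the root. The root has degree at least two and the new
vertex has degree four. There is at least one more vertex, of degree at least
three, because vector lines cannot end on $\delta W$. Hence $L(\gamma)\ge3$.
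At non-exceptional momenta $L(\gamma)\le L(\Gamma)$, so all amplitudes of
these theories are IR finite through two loops.

\subsubsection{Four-dimensional $\N=2$ Yang-Mills theories}

A massless four-dimensional $\N=2$ gauge theory is described in $\N=1$
superspace by the matter action (\ref{Smat}), now integrated over $d^4x$,
together with \cite{Superspace}
\begin{equation}\label{SYM}
S_{YM}=\int d^4x\,d^4\theta\left[-\tfrac12(\Gamma^\alpha,\bar D^2\Gamma_\alpha)
+(e^{-V}\bar\Phi e^V,\Phi)\right],\qquad\Gamma_\alpha=e^{-V}D_\alpha e^V .
\end{equation}
The form $(\ ,\ )$ now contains the gauge couplings. In the gauge
(\ref{gauge}) the matter and ghost actions are again (\ref{SQ}) and
(\ref{Sgh}). The quadratic part of (\ref{SYM}) becomes $-\frac12(V,\Box V)$,
and its cubic part is
\begin{equation}\label{cubic4}
\tfrac12\big([V,D^\alpha V],\bar D^2D_\alpha V\big)+\big([V,D^2V],\bar D^2V\big)
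\simeq\tfrac12\big([V,D^\alpha V],[\bar D^2,D_\alpha]V\big).
\end{equation}
Here $\simeq$ means equality up to total derivatives, and we used
$([V,D^\alpha V],D_\alpha U)\simeq-2([V,D^2V],U)$ with $U=\bar D^2V$. Since
$[\bar D^2,D_\alpha]$ is proportional to
$\partial_{\alpha\dot\alpha}\bar D^{\dot\alpha}$, the vertex has only two
spinor derivatives. The same simplification was found in \cite{Siegel} for the
non-linear gauge.

We now expand in all four Grassmann coordinates. To the component of $V$ of
degree $r$ in $\theta,\bar\theta$ we give weight $\frac r2-1$. To the lowest
components of $Q_\pm$, $b_\pm$, $c_\pm$ we give weight $\pm\frac12$, and to
the spinor and auxiliary components of these multiplets weight zero.

The quadratic action has weight zero. For $V$ this is because $(V,\Box V)$
pairs degree $r$ with degree $4-r$. For the scalars it follows as in
(\ref{freeQ}) and (\ref{freegh}), with $\Box$ in place of $K$.

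Let $\F_s$ now be the space of expressions whose coefficients of degree $r$
have weight at most $s+\frac r2$. As before $V\in\F_{-1}$ and
$Q_\pm,b_\pm,c_\pm\in\F_{\pm1/2}$, and an integrand in $\F_{-2}$ gives
vertices of weight at most zero. Each $D$ or $\bar D$ maps $\F_s$ into
$\F_{s+1/2}$. The first five lines of (\ref{table}) are unchanged. A vertex of
(\ref{SYM}) with $n\ge4$ fields $V$ has four spinor derivatives and lies in
$\F_{2-n}\subset\F_{-2}$. The cubic vertex (\ref{cubic4}) has two and lies in
$\F_{-2}$.

Again $C$ is the only dimensionless field and has weight $-1$. Equations
(\ref{rho}) and (\ref{selection}) thus apply with $d_0=4$. We conclude that
\emph{every supergraph of the $\Phi$-gauge is infrared finite in any massless
four-dimensional $\N=2$ gauge theory}, and in particular in $\N=4$ Yang-Mills
theory.

\section{Conclusions}

We have shown that the off-shell infrared problem of $\N=2$ superspace can be
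removed completely in ABJM theory and in all $\N=3$ Chern-Simons-matter
theories. In practice one keeps the vector sector of the $\alpha=1$ gauge,
replaces the quartic superpotential with cubic vertices and uses the ghost
action (\ref{Sgh}). Every supergraph is then IR finite by power counting, for
any rank and at any loop order. By contrast, the $\alpha$- and $\eta$-gauges
leave the divergences (\ref{C4}) and (\ref{C4ABJM}), even for complex values
of their parameters.

Our results concern infrared divergences only, and we have not addressed the
consistency of dimensional reduction as an ultraviolet regulator at high
orders. The $\Phi$-gauge is not hermitian, and in ABJM theory it leaves
manifest only the diagonal subgroup of the $SU(2)\times SU(2)$ flavor
symmetry. For theories with only $\N=2$ supersymmetry we have treated
quaternionic matter through two loops, and the all-order problem remains open.
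Section \ref{sec:low} shows that a solution will have to control higher
correlators of $C$ as well as its propagator.

\appendix

\section{Superspace Notations}

The spinor derivatives satisfy $\{D_\alpha,\bar D_\beta\}=i\partial_{\alpha\beta}$,
and $D^2=\frac12D^\alpha D_\alpha$. The superspin projectors are
\begin{equation}
\Pz=\frac{D^2\bar D^2+\bar D^2D^2}{\Box},\qquad
\Ph=-\frac{D^\alpha\bar D^2D_\alpha}{\Box}=1-\Pz .
\end{equation}
The operator $\bar D^\alpha D_\alpha=D^\alpha\bar D_\alpha$ annihilates chiral
and antichiral superfields. Its products with $D^2$ and $\bar D^2$ vanish, and
$(\bar D^\alpha D_\alpha)^2=\Box\Ph$. Under a space-time integral
$\int d^2\theta=D^2$ and $\int d^4\theta=D^2\bar D^2$.

With $\theta=\theta_1-i\theta_2$ and $\bar\theta=\theta_1+i\theta_2$, the two
$\N=1$ derivatives are
\begin{equation}
D^{(1)}=D+\bar D,\qquad D^{(2)}=-i(D-\bar D),\qquad
D^{(m)}_\alpha=\frac{\partial}{\partial\theta_m^\alpha}
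+\theta_m^\beta\,i\partial_{\alpha\beta}.
\end{equation}
Their squares are $K$ and $K'=\bar D^\alpha D_\alpha-D^2-\bar D^2$. The
relations above give $K^2=\Box$ and $KK'=\Box-2(D^2\bar D^2+\bar D^2D^2)$.
Setting $\int d^2\theta_1=K$ we therefore have
\begin{equation}\label{measure}
\int d^3x\,d^4\theta\ X=-\tfrac14\int d^3x\,d^2\theta_1\ K'X\big| .
\end{equation}
For a chiral $\Lambda$ and an antichiral $\bar\Lambda$ the constraints read
\begin{equation}\label{chir}
D^{(2)}\Lambda=-iD^{(1)}\Lambda,\quad D^{(2)}\bar\Lambda=iD^{(1)}\bar\Lambda,
\quad K'\Lambda=-K\Lambda,\quad K'\bar\Lambda=-K\bar\Lambda .
\end{equation}
They imply
\begin{equation}
K'(\bar\Lambda\Lambda)=-(K\bar\Lambda)\Lambda-\bar\Lambda K\Lambda
+D^{(1)\alpha}\bar\Lambda\,D^{(1)}_\alpha\Lambda\simeq-4\,\bar\Lambda K\Lambda ,
\end{equation}
and hence
\begin{equation}\label{free}
\int d^3x\,d^4\theta\ \bar\Lambda\Lambda
=\int d^3x\,d^2\theta_1\ \bar\Lambda|\,K\Lambda| .
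\end{equation}
The same formula holds with the chiral field on the left. It also holds for
anticommuting superfields, as one sees by multiplying them by Grassmann
constants.

\section{Feynman Rules}

If $\kappa^{IJ}$ is the inverse of the form $(\ ,\ )$, the vector propagator is
\begin{equation}
\langle V^IV^J\rangle=\kappa^{IJ}\,\frac{K}{p^2}\,\delta^4(\theta-\theta').
\end{equation}
The matter and ghost propagators are the usual massless ones. The vector
self-interactions are the terms with $n\ge3$ in
\begin{equation}\label{CSexp}
S_{CS}=-\sum_{n\ge2}\frac1{n!}\int d^3x\,d^4\theta\,
\big(\bar D^\alpha V,(-2\ell)^{n-2}D_\alpha V\big),
\end{equation}
and the other vertices follow from (\ref{SQ}) and (\ref{Sgh}). In ABJM theory
the matter action (\ref{SQ}) reads, in the original variables,
\begin{align}
S_Q=\int d^3x\,d^4\theta\ \tr\Big[&\bar\A^Ae^{\hat V}\A_Ae^{-V}
+\bar\B_Ae^V\B^Ae^{-\hat V}\nonumber\\
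&+V\big(\B^A\A_A-\bar\A^A\bar\B_A\big)
-\hat V\big(\A_A\B^A-\bar\B_A\bar\A^A\big)\Big].
\end{align}
There is no quartic superpotential vertex. It is reproduced at tree level by
the exchange of the $D^2/p^2$ part of the propagator between two of the new
chiral bilinears.

\section{Relevant Integrals}

The bubble coefficient is defined by
\begin{equation}
\int\frac{d^dq}{(2\pi)^d}\frac1{q^2(q+p)^2}
=\frac{G^\epsilon_{(1,1)}}{(p^2)^{1/2+\epsilon}},\qquad
G^\epsilon_{(1,1)}=\frac{\Gamma(\frac12+\epsilon)\Gamma(\frac12-\epsilon)^2}
{(4\pi)^{d/2}\,\Gamma(1-2\epsilon)} .
\end{equation}

We now derive (\ref{C4}). At leading order in $1/k$ the parameter $\eta$ does
not contribute, and the source $jC(0)$ produces the field
\begin{equation}
V_j=\frac jk\left(\bar D^\alpha D_\alpha+\alpha D^2+\bar\alpha\bar D^2\right)
\frac{\delta^4(\theta)}{|x|}.
\end{equation}
The last two terms are pure gauge and drop out of the matter loop. The first
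is proportional to $\bar\theta^\alpha\theta_\alpha/|x|$. It is a Wess-Zumino
gauge background whose only component is the real mass
\begin{equation}
\sigma=\tfrac12\bar D^\alpha D_\alpha V_j\big|_{\theta=0}
=\frac{j}{2k}\left(\Box-D^2\bar D^2-\bar D^2D^2\right)
\frac{\delta^4(\theta)}{|x|}\bigg|_{\theta=0}=-\frac{a}{|x|},
\qquad a=\frac jk .
\end{equation}
Each of the $2N_f$ chiral multiplets then consists of a complex scalar with
squared mass $\sigma^2$ and a Dirac fermion with mass $\pm\sigma$.

The $a^4$ term of the determinant has no subdivergences, so its logarithm can
be computed in three dimensions. As in the study of monopole operators
\cite{BKW}, we make a Weyl transformation to $\mathbb R\times S^2$ with time
$\log|x|$, where the mass becomes constant. Each multiplet contributes
$-E(a)\log L$ to the generating function of connected correlators, with
$E(a)$ its vacuum energy. The massless scalar modes have frequencies
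$l+\frac12$ and multiplicities $2l+1$. The Dirac operator on $S^2$ has
eigenvalues $\pm n$, each with multiplicity $2n$. Thus
\begin{equation}
E(a)=\sum_{l\ge0}(2l+1)\sqrt{(l+\tfrac12)^2+a^2}
-\sum_{n\ge1}2n\sqrt{n^2+a^2}.
\end{equation}
The quartic term is given by convergent sums,
\begin{equation}
E(a)\big|_{a^4}=-\frac{a^4}{4}\Bigg(\sum_{l\ge0}\frac1{(l+\frac12)^2}
-\sum_{n\ge1}\frac1{n^2}\Bigg)=-\frac{\pi^2}{12}\,a^4 .
\end{equation}
The generating function therefore contains $\frac{\pi^2}{6}N_f(j/k)^4\log L$,
and four derivatives with respect to $j$ give (\ref{C4}).

The quadratic term provides a check of the normalization. With a smooth
frequency cutoff $E(a)|_{a^2}=\frac12a^2$, which gives
$\langle CC\rangle=-2N_fk^{-2}\log L$. On the other hand, $\Delta_{matter}$
gives in the Landau gauge $\langle CC\rangle(p)=-4\pi^2N_f/(k^2|p|^3)$, whose
integral over $d^3p/(2\pi)^3$ has the same logarithm.

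\begin{thebibliography}{99}

\bibitem{Poggio} E.~C.~Poggio and H.~R.~Quinn,
Phys.\ Rev.\ D {\bf 14} (1976) 578.

\bibitem{LZ} J.~H.~Lowenstein and W.~Zimmermann,
Commun.\ Math.\ Phys.\ {\bf 44} (1975) 73;
J.~H.~Lowenstein, Commun.\ Math.\ Phys.\ {\bf 47} (1976) 53.

\bibitem{GRS} M.~T.~Grisaru, W.~Siegel and M.~Ro\v{c}ek,
Nucl.\ Phys.\ B {\bf 159} (1979) 429.

\bibitem{AGZ} L.~F.~Abbott, M.~T.~Grisaru and D.~Zanon,
Nucl.\ Phys.\ B {\bf 244} (1984) 454.

\bibitem{PS} O.~Piguet and K.~Sibold,
Nucl.\ Phys.\ B {\bf 248} (1984) 336.

\bibitem{Kovacs} S.~Kovacs, ``A perturbative re-analysis of $\N=4$
supersymmetric Yang-Mills theory,'' hep-th/9902047.

\bibitem{Dine} M.~Dine, P.~Draper, H.~E.~Haber and L.~Stephenson Haskins,
``Perturbation theory in supersymmetric QED: infrared divergences and gauge
invariance,'' arXiv:1607.06995.

\bibitem{LM} M.~Leoni and A.~Mauri, ``On the infrared behaviour of 3d
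Chern-Simons theories in $\N=2$ superspace,'' arXiv:1006.2341.

\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena,
``$\N=6$ superconformal Chern-Simons-matter theories, M2-branes and their
gravity duals,'' arXiv:0806.1218.

\bibitem{GY} D.~Gaiotto and X.~Yin, ``Notes on superconformal
Chern-Simons-matter theories,'' arXiv:0704.3740.

\bibitem{Siegel} W.~Siegel, ``Super Yang-Mills theory as a random matrix
model,'' hep-th/9502163.

\bibitem{GN} J.~L.~Gervais and A.~Neveu,
Nucl.\ Phys.\ B {\bf 46} (1972) 381.

\bibitem{Superspace} S.~J.~Gates, M.~T.~Grisaru, M.~Ro\v{c}ek and W.~Siegel,
``Superspace, or One thousand and one lessons in supersymmetry,''
hep-th/0108200.

\bibitem{BKKS} M.~Benna, I.~Klebanov, T.~Klose and M.~Smedb\"ack,
``Superconformal Chern-Simons theories and AdS$_4$/CFT$_3$ correspondence,''
arXiv:0806.1519.

\bibitem{Rstar} K.~G.~Chetyrkin and V.~A.~Smirnov,
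Phys.\ Lett.\ B {\bf 144} (1984) 419;
V.~A.~Smirnov and K.~G.~Chetyrkin, Theor.\ Math.\ Phys.\ {\bf 63} (1985) 462;
K.~G.~Chetyrkin, arXiv:1701.08627.

\bibitem{BM} P.~Breitenlohner and D.~Maison,
Commun.\ Math.\ Phys.\ {\bf 52} (1977) 39 and 55.

\bibitem{BKW} V.~Borokhov, A.~Kapustin and X.~Wu, ``Monopole operators and
mirror symmetry in three dimensions,'' hep-th/0207074.

\end{thebibliography}

\end{document}
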